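# The exact range of the conformal dimension of a graph in terms of its spectral dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasaya, following Kigami, compared the Ahlfors regular conformal dimension of an infinite graph with its $p$-spectral dimensions. We find the sharp form of this comparison. For graphs with polynomial volume growth that satisfy a Poincaré inequality and the matching capacity bound at one exponent $p$, we determine exactly which values the conformal dimension can take. In particular, under sub-Gaussian heat kernel estimates it equals the spectral dimension only when the walk dimension or the spectral dimension is 2. We also give an equality criterion for general metrics that needs no Poincaré inequality.

## 1. Introduction

Unless called finite, graphs are infinite, connected, simple and of bounded degree. We write $Q$ for the Ahlfors regular conformal dimension: the infimum of the dimensions of Ahlfors regular metrics quasisymmetric to the given metric.

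### Known results

Sasaya [S1] considers a graph with a fitting metric and a hierarchical partition satisfying the "basic framework". Let $N(k)$ be the largest number of $k$-th generation descendants of a cell. Let $E_p(k)$ be the supremum of the $p$-conductances of the annuli around cells, measured $k$ generations below. Let $N_*$ and $R_p$ be their exponential growth rates. The $p$-spectral dimension is
$$d_p=\frac{p\log N_*}{\log N_*-\log R_p}.$$
Its upper and lower versions agree for $p\ge1$ (Lemma 2.3). The main theorem [S1, Theorem 4.14], which extends Kigami's theorem [Ki] for compact spaces, identifies $Q$ as the critical exponent of $E_p$ and gives
$$Q\le d_p<p\quad\text{if }R_p<1,\qquad\qquad p\le d_p\le Q\quad\text{if }R_p\ge1.\tag{1.1}$$
The same holds for unbounded spaces without isolated points [S1, Theorem 3.9].

The strongest later results that I know are the following.

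* Suitable partitions exist on all complete, doubling, uniformly perfect spaces [S2].
* The spectral dimension $d_S$ of the random walk satisfies $Q\le d_S<2$ on graphs with polynomial volume and resistance growth [S3]. There is a version for resistance forms [S4].
* Chen [Ch] proved that an Ahlfors $\alpha$-regular length space with heat kernel estimates of walk dimension $\beta$ has $Q=\alpha$ if and only if $\beta=2$.
* Yang [Y] assumed Poincaré inequalities and capacity bounds with exponents $\beta_q$ for *every* $q$ in an open interval. He proved that $\beta_q/q$ is then identically 1 or strictly decreasing. This applies to the Sierpiński gasket and carpet.

### New results

Give $G=(V,E)$ its graph metric. Balls are closed, $u_B=\operatorname{avg}_Bu$ is the average over $B$, and $|\nabla u|(x)$ is the oscillation of $u$ on $B(x,1)$. A *cutoff* for $B(x,r)$ is a $[0,1]$-valued function equal to 1 on $B(x,r)$ and to 0 outside $B(x,2r)$.

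For $p>1$, write $G\in\mathcal G_p(\alpha,\beta)$ if the following hold for all $x$, all $r\ge1$ and all $u$:

* **(V)** $|B(x,r)|\asymp r^\alpha$.
* **(PI)** $\sum_{B(x,r)}|u-u_{B(x,r)}|^p\le Cr^\beta\sum_{B(x,Cr)}|\nabla u|^p$.
* **(Cap)** $B(x,r)$ has a cutoff $\phi$ with $\sum_V|\nabla\phi|^p\le Cr^{\alpha-\beta}$.

These conditions force $d_p=p\alpha/\beta$ and the known constraint $p\le\beta\le\alpha+p-1$ (Lemma 4.2).

**Theorem 1.** *Let $1<p\le\beta\le\alpha+p-1$. The set of values of $Q$ on $\mathcal G_p(\alpha,\beta)$ is exactly*
$$\begin{cases}\{\alpha\}&\text{if }\beta=p,\\ [1,\ p\alpha/\beta)&\text{if }\beta>p\text{ and }\beta>\alpha,\\ \{p\}&\text{if }\beta>p\text{ and }\beta=\alpha,\\ (p\alpha/\beta,\ \alpha)&\text{if }\beta>p\text{ and }\beta<\alpha.\end{cases}$$

So the inequalities between $Q$ and $d_p$ in (1.1) are strict unless $\beta\in\{p,\alpha\}$. No further restriction on $Q$ in terms of $\alpha,\beta,p$ is possible.

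Say that $G$ satisfies $\mathrm{HK}(\alpha,\beta)$ if (V) holds and the simple random walk satisfies
$$p_n(x,y)\le Cn^{-\alpha/\beta}\exp\big(-c(d(x,y)^\beta/n)^{1/(\beta-1)}\big),$$
with a lower bound of the same form for $p_n+p_{n+1}$ when $n\ge\max(1,d(x,y))$. Then $d_S=2\alpha/\beta$. Barlow [Ba] showed that the possible pairs are those with $2\le\beta\le\alpha+1$. We determine the possible triples $(\alpha,\beta,Q)$.

**Corollary 2.** *The values of $Q$ on graphs satisfying $\mathrm{HK}(\alpha,\beta)$ are exactly those in Theorem 1 with $p=2$. In particular, $Q=d_S$ if and only if $\beta=2$ or $d_S=2$.*

The next theorem allows general metrics. Its setting includes the cable system (edges replaced by intervals) of every graph in [S1, Theorem 4.14]. The cable system has the same $Q$ and $d_p$ as the graph [S1, §4.1].

**Theorem 3.** *Let $X$ be a connected space satisfying the hypotheses of [S1, Theorem 3.9]. Let $p\ge1$, $p\ne Q$, and $P=\max(p,Q)$. Suppose that $N(k)\le CN_*^k$ and $E_P(k)\le CR_P^k$ for all $k$. Then*
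$$d_p=Q\iff d_1=d_P.$$

By the coarea formula, $d_1$ is determined by the sizes of minimal cuts. I do not know whether the two growth bounds in Theorem 3 can be dropped.

The new contributions are strictness from hypotheses at a single exponent, the realization of every allowed value, and Theorem 3. The part of Theorem 1 asserting that $Q=\alpha\iff\beta=p$ is a graph version, for all $p$, of Chen's theorem.

Constants $c,C$ may depend on the space and the exponents, but not on locations or scales.

## 2. Coarse capacities

Let $X$ be an unbounded doubling metric space that is either connected or the vertex set of a graph with its graph metric. A set is *$s$-separated* if its points are at mutual distance at least $s$. An *$s$-net* is a maximal such set. We call $X$ *$\alpha$-homogeneous* if $s$-separated subsets of balls of radius $r\ge s$ have at most $C(r/s)^\alpha$ points.

Let $\omega_su(y)$ be the oscillation of $u$ on $B(y,s)$. For $q,L\ge1$ put
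$$\mathcal E_{q,s}(u)=\sup_{Y\ s\text{-separated}}\ \sum_{y\in Y}\omega_su(y)^q,\qquad \mathcal C_q(L)=\sup_{x,r}\ \inf_{\phi\text{ cutoff for }B(x,r)}\mathcal E_{q,r/L}(\phi).$$
On a graph, $\mathcal E_{q,1}(u)=\sum|\nabla u|^q$, and $\mathcal E_{q,s}=0$ for $s<1$.

We use three elementary facts.

* A $cs$-separated set splits into boundedly many $s$-separated sets. Hence $\mathcal E_{q,s}\le C\mathcal E_{q,t}$ when $s\le t\le Cs$, and $\mathcal C_q(L')\le C\mathcal C_q(L)$ when $L\le L'\le CL$.
* Summing along a chain that crosses an annulus gives $\mathcal C_1\ge c$. By Hölder's inequality, each $\mathcal C_q$ has a polynomial lower bound.
* $\mathcal E_{q,s}(\max_iu_i)\le\sum_i\mathcal E_{q,s}(u_i)$.

Call a cutoff *narrow* if it is 1 on $B(x,1.4r)$ and 0 outside $B(x,1.6r)$. Taking a maximum of boundedly many cutoffs for balls of radius $r/10$ gives, for $s\le r/10$, a narrow cutoff $f$ with
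$$\mathcal E_{q,s}(f)\le C\,\mathcal C_q(r/(10s)).\tag{2.1}$$

A *family at scale $t$* is a collection $\Phi=(\phi_w)$ of cutoffs for the balls $B(w,t)$, where $w$ runs over a $t$-net. Put
$$T_\Phi u=\frac{\sum_wu(w)\phi_w}{\sum_w\phi_w},\qquad D_s\Phi=\sum_w\omega_s\phi_w,\qquad \mathcal E_{q,s}(\Phi)=\sup_w\mathcal E_{q,s}(\phi_w).$$
The value $T_\Phi u(y)$ is a convex combination of values of $u$ on $B(y,2t)$.

**Lemma 2.1.** *Let $s\le t$. If $d(y,z)\le2t$, then*
$$\omega_s(T_\Phi u)(y)\le D_s\Phi(y)\,\omega_{5t}u(z).$$
*Moreover $D_s\Phi\le C$, and $\sum_Y(D_s\Phi)^q\le C\mathcal E_{q,s}(\Phi)$ for every $(s/5)$-separated $Y\subset B(z,2t)$. Consequently*
$$\mathcal E_{q,s}(T_\Phi u)\le C\,\mathcal E_{q,s}(\Phi)\,\mathcal E_{q,5t}(u).$$

*Proof.* For $y',y''\in B(y,s)$,
$$T_\Phi u(y')-T_\Phi u(y'')=\frac{\sum_w\big(u(w)-T_\Phi u(y'')\big)\big(\phi_w(y')-\phi_w(y'')\big)}{\sum_w\phi_w(y')}.$$
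The denominator is at least 1. Only the boundedly many $w\in B(z,5t)$ can have $\phi_w\not\equiv0$ on $B(y,s)$. This proves the first three claims. Summing over $z$ in a $t$-net gives the last. ∎

The next lemma is the usual submultiplicativity argument [BK, Ca, Ki].

**Lemma 2.2.** *The limit $\kappa(q)=\lim_{L\to\infty}\log\mathcal C_q(L)/\log L$ exists, and $\mathcal C_q(L)\ge cL^{\kappa(q)}$ for all $L\ge1$.*

*Proof.* Let $r=50Lt$ and $t=L's$. Apply $T_\Phi$, with $\Phi$ nearly optimal, to a narrow cutoff given by (2.1) at resolution $5t$. This gives
$$\mathcal C_q(50LL')\le C\mathcal C_q(L)\mathcal C_q(L').$$
Iteration bounds the upper limit by $\log(C\mathcal C_q(L))/\log(50L)$ for every $L$. Both claims follow. ∎

We take the annuli defining $E_q(k)$ to be sufficiently wide, as in [S1, Theorem 4.14].

**Lemma 2.3.** *(a) Suppose that $X$ is connected and has a partition satisfying the basic framework, with generation-$n$ cells of diameter $\asymp\rho^n$. Let $\alpha$ be its Assouad dimension. Then $N_*=\rho^{-\alpha}$, and $X$ is $\alpha$-homogeneous if $N(k)\le CN_*^k$. For large $k$,*
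$$c\,\mathcal C_q(C\rho^{-k})\le E_q(k)\le C\,\mathcal C_q(c\rho^{-k}).$$
*Hence $R_q=\rho^{-\kappa(q)}$ and*
$$d_q=\frac{q\alpha}{\alpha-\kappa(q)}.\tag{2.2}$$

*(b) A doubling graph with its graph metric has the same function $\kappa$ as its cable system, and $\kappa(q)\ge1-q$.*

*Proof.* (a) Uniform finiteness, bounded branching and adaptedness give two facts. A ball of radius $\rho^n$ meets boundedly many generation-$n$ cells. Two such cells at distance at most $c\rho^n$ are joined by a chain of boundedly many intersecting cells of that generation.

By the first fact, $N(k)$ is comparable to the largest size of a $\rho^{n+k}$-separated subset of a ball of radius $\rho^n$, over all $n$. This proves the claims about $N_*$.

By the second fact, the inside and outside of the annulus around a generation-$n$ cell are at distance at least $c\rho^n$. They are separated by a maximum of boundedly many cutoffs for balls of radius $c\rho^n/3$. Evaluating this function at one point of each generation-$(n+k)$ cell gives the upper bound for $E_q(k)$.

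Conversely, given $B(x,r)$, choose $\rho^n\asymp r$ with $\rho^n/r$ small. Take the maximum of the optimal $[0,1]$-valued functions for the boundedly many generation-$n$ cells that meet $B(x,r)$. Give each point the value of one generation-$(n+k)$ cell containing it. The result is a cutoff. By the two facts, its energy at resolution $r\rho^k/C$ is at most $CE_q(k)$.

(b) Hölder's inequality along a geodesic gives $\kappa(q)\ge1-q$ on $V$. Restricting cutoffs shows that the exponent of $V$ is at most that of the cable system.

Conversely, for $r\ge100$, extend a narrow cutoff on $V$ linearly along edges. In terms of the capacities of $V$, its energy at resolution $s\le r/30$ can be made at most $C\mathcal C_q(r/(30s))$ if $s\ge1$, and at most $Cs^{q-1}\mathcal C_q(r/10)$ if $s<1$. For $r<100$, a Lipschitz cutoff has energy at most $C(r/s)^{1-q}$. All three bounds are $O((r/s)^{\kappa(q)+\varepsilon})$ for each $\varepsilon>0$. ∎

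The cable system of a graph satisfying (V) has Assouad dimension $\alpha$. It has a partition satisfying the basic framework [S2, §3], and it has the same $Q$ as the graph [S1, Proposition 4.20]. So both for such graphs and for the spaces of Theorem 3, the space is $\alpha$-homogeneous, (2.2) holds, and (1.1) reads
$$\kappa(q)<0\ \Rightarrow\ Q\le d_q<q,\qquad\qquad \kappa(q)\ge0\ \Rightarrow\ q\le d_q\le Q.\tag{2.3}$$

**From now on $X$ is one of these spaces.** Taking $q=1$ and $q=Q$ in (2.3) gives
$$Q\ge1,\qquad d_Q=Q.$$
Lipschitz cutoffs and Hölder's inequality give
$$\mathcal C_q(L)\le CL^{\alpha-q},\qquad \mathcal C_q(L)\le CL^{\alpha(1-q/p)}\mathcal C_p(L)^{q/p}\quad(q<p).\tag{2.4}$$
Thus $d_q$ is nondecreasing in $q$ and at most $\alpha$. By Lemma 2.2, for $\gamma>0$,
$$d_q<\alpha/\gamma\iff\inf_{L\ge1}L^{q\gamma-\alpha}\mathcal C_q(L)=0.\tag{2.5}$$

**Lemma 2.4** (compare [BK, §3]). *If $p>1$ and $\mathcal C_p(L)\asymp1$, then $Q=p$.*

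*Proof.* By (2.3), $Q\ge p$. By (2.3) and Lemma 2.2, it remains to show that $\mathcal C_q(L)\to0$ for each $q>p$.

Fix $\eta>0$ and a ball $B(x,r)$, and let $s=r/L$. Take a cutoff $u$ with $\mathcal E_{p,s}(u)\le C$. An $s$-net $Y$ of $\{\omega_su>\eta\}$ has at most $C\eta^{-p}$ points.

For $y\in Y$, let $\chi_y$ be the mean of cutoffs for $B(y,4^js)$, $1\le j\le n$, each with $\mathcal E_{p,s}\le C$. At most one of these is nonconstant on any $s$-ball, so $\mathcal E_{p,s}(\chi_y)\le Cn^{1-p}$. For suitable $n=n(\eta)$, the function $\chi=\max_y\chi_y$ therefore has $\mathcal E_{q,s}(\chi)\le\eta^{q-p}$. It equals 1 on every $s$-ball on which $u$ oscillates by more than $\eta$.

Let $f$ be a $(1/r)$-Lipschitz cutoff. The support of $\chi$ is covered by $C(\eta)$ balls of radius $s$. So the cutoff $(1-\chi)u+\chi f$ has $\mathcal E_{q,s}\le C\eta^{q-p}+C(\eta)L^{-q}$. Let $L\to\infty$ and then $\eta\to0$. ∎

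## 3. Averaging over scales

The next proposition transfers a gain for the 1-capacity to every exponent below $p$. The case $\gamma=1$ is close to a theorem of Keith and Laakso [KL].

**Proposition 3.1.** *Let $p>1$ and $\gamma>0$. Suppose that $\mathcal C_p(L)\le CL^{\alpha-p\gamma}$ for all $L$, and that $d_1<\alpha/\gamma$. Then $d_q<\alpha/\gamma$ for all $1\le q<p$.*

*Proof.* Fix $\varepsilon\in(0,1)$. By (2.5), choose $\Lambda\ge1$ with $\mathcal C_1(\Lambda)<\varepsilon\Lambda^{\alpha-\gamma}$. Fix integers $m\ge q(p-1)/(p-q)$ and $n\ge\Lambda^{\gamma m}$. The constants below do not depend on $\varepsilon,\Lambda,n$.

Put $L=50(5\Lambda)^{n+1}$. Given $B(x,r)$, put $s=r/L$ and $t_j=(5\Lambda)^js$. For $1\le j\le n$ choose

* a narrow cutoff $f_j$ with $\mathcal E_{p,5t_{j+1}}(f_j)\le C(r/t_{j+1})^{\alpha-p\gamma}$;
* a family $\Psi_j$ at scale $t_{j+1}$ with $\mathcal E_{1,5t_j}(\Psi_j)\le\varepsilon\Lambda^{\alpha-\gamma}$;
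* a family $\Phi_j$ at scale $t_j$ with $\mathcal E_{p,s}(\Phi_j)\le C(t_j/s)^{\alpha-p\gamma}$.

Then
$$u=\frac1n\sum_{j=1}^nT_{\Phi_j}T_{\Psi_j}f_j$$
is a cutoff for $B(x,r)$.

Let $\pi_j$ map $X$ to a $t_j$-net, moving points by at most $t_j$. Define $y_0=y$ and $y_j=\pi_j(y_{j-1})$. Then $d(y_i,y_j)\le2t_j$ for $i\le j$. Set
$$b_j(y)=\Lambda^\gamma D_{5t_j}\Psi_j(y_j),\qquad h_j(y)=\Lambda^{-\gamma}D_s\Phi_j(y)\,\omega_{5t_{j+1}}f_j(y_{j+1}).$$
Two applications of Lemma 2.1, followed by Hölder's inequality, give
$$\omega_su\le\frac1n\sum_jb_jh_j\le\bar b^{\,1-1/p}W^{1/p},\quad\text{where}\quad\bar b=\frac1n\sum_jb_j,\quad W=\frac1n\sum_jb_jh_j^p.\tag{3.1}$$
The function $b_j$ depends only on $y_j$ and is at most $C\Lambda^\gamma$. Its sum over the possible $y_j$ with a given $y_{j+1}$ is at most $C\varepsilon\Lambda^\alpha$.

Let $Y\subset B(x,3r)$ be $s$-separated. Sum first over $y$ with given $y_j$, then over $y_j$ with given $y_{j+1}$, and then over $y_{j+1}$. This gives
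$$\sum_Yb_jh_j^p\le C\Lambda^{-p\gamma}(t_j/s)^{\alpha-p\gamma}\cdot\varepsilon\Lambda^\alpha\cdot(r/t_{j+1})^{\alpha-p\gamma}\le C\varepsilon L^{\alpha-p\gamma}.$$
The same bound therefore holds for $\sum_YW$.

For $j_1<\dots<j_m$, sum in the same way from fine to coarse scales, using homogeneity across the intervening ranges of scales. This gives
$$\sum_Yb_{j_1}\cdots b_{j_m}\le C\varepsilon^mL^\alpha.$$
At most $m^2n^{m-1}$ of the $m$-tuples have a repeated index. Hence
$$\sum_Y\bar b^{\,m}\le C(\varepsilon^m+\Lambda^{\gamma m}/n)L^\alpha\le CL^\alpha.$$
By (3.1) and Hölder's inequality,
$$\sum_Y(\omega_su)^q\le\Big(\sum_Y(1+\bar b^{\,m})\Big)^{1-q/p}\Big(\sum_YW\Big)^{q/p}\le C\varepsilon^{q/p}L^{\alpha-q\gamma}.$$
Since $\omega_su$ vanishes outside $B(x,3r)$, this bounds $\mathcal C_q(L)$. As $\varepsilon$ is arbitrary, (2.5) completes the proof. ∎

**Proof of Theorem 3.** Let $q=\min(p,Q)$, so that $1\le q<P$. Since $d_Q=Q$, the equality $d_p=Q$ means $d_q=d_P$. If $d_1=d_P$, this holds by monotonicity.

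Suppose $d_1<d_P$. Lemma 2.3 gives $\mathcal C_P(L)\le CL^{\kappa(P)}$. Proposition 3.1, with exponent $P$ and $\gamma=\alpha/d_P$, then gives $d_q<d_P$. ∎

By (2.4), Proposition 3.1 also applies with $\gamma=1$ and every $p$. Hence
$$\text{either }d_q=\alpha\text{ for all }q\ge1,\quad\text{or}\quad d_q<\alpha\text{ for all }q\ge1.\tag{3.2}$$

## 4. Strict inequalities

Let $G\in\mathcal G_p(\alpha,\beta)$ and $\gamma=\beta/p$. We make quantitative an idea of Kajino and Murugan [KM]: when $\gamma>1$, geodesics force energy to concentrate.

For $u:V\to\mathbb R$ and $s\ge1$ put
$$g_s(x)=s^{-\gamma}\min_{a\in\mathbb R}\operatorname{avg}_{B(x,s)}|u-a|,\qquad A_su(x)=u_{B(x,s)}.$$
Then $g_1\asymp|\nabla u|$. If $B',B''\subset B(y,s)$ are balls of radius at least $s/20$, then (V) gives
$$\operatorname{avg}_{B'}|u-u_{B''}|\le Cs^\gamma g_s(y).\tag{4.1}$$
In particular, for $\tau=s/20\ge1$,
$$\omega_{5\tau}(A_\tau u)(z)\le Cs^\gamma\min_{B(z,\tau)}g_s,\qquad\mathcal E_{q,5\tau}(A_\tau u)\le Cs^{q\gamma-\alpha}\sum_Vg_s^q.\tag{4.2}$$

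**Lemma 4.1.** *There is $K\ge3$ such that, for $1\le s\le r$ and $q\ge p$,*
$$\text{(a)}\quad g_r(x)^q\le C\operatorname{avg}_{B(x,Kr)}g_s^q,\qquad\qquad\text{(b)}\quad g_r(x)\le C(s/r)^{\gamma-1}\max_{B(x,r)}g_s.$$

*Proof.* (a) By Jensen's inequality we may take $q=p$. If $s<20$, then $|\nabla u|\le Cg_s$, and (PI) suffices.

Otherwise let $\tau=s/20$. By (Cap), take a family $\Phi$ at scale $\tau$ with $\mathcal E_{p,1}(\Phi)\le C\tau^{\alpha-\beta}$. Put $v=T_\Phi A_\tau u$. Lemma 2.1, (4.1) and (4.2) give, for every $z$,
$$\sum_{B(z,\tau)}|\nabla v|^p\le C\sum_{B(z,\tau)}g_s^p,\qquad\sum_{B(z,\tau)}|u-v|\le Cs^\gamma\sum_{B(z,\tau)}g_s.$$
Sum over the points $z$ of a $\tau$-net in $B(x,Cr)$. Then apply (PI) to $v$, and use $s\le r$ to bound the contribution of $u-v$.

(b) Join $x$ to $y\in B(x,r)$ along a geodesic, in at most $Cr/s$ steps of length at most $\max(1,s/2)$. Applying (4.1) at each step gives
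$$\operatorname{avg}_{B(y,s/2)}|u-u_{B(x,s/2)}|\le C(r/s)s^\gamma\max_{B(x,r)}g_s.$$
Sum over $y$ in an $(s/2)$-net of $B(x,r)$. ∎

We record two consequences for cutoffs. For $r\ge10$, (Cap) gives a narrow cutoff for $B(x,r)$ with $\sum|\nabla u|^p\le Cr^{\alpha-\beta}$. By Lemma 4.1(a), it satisfies
$$\sum_Vg_t^p\le Cr^{\alpha-\beta}\quad\text{for all }t\ge1.\tag{4.3}$$
On the other hand, for $r\ge2$ the set $B(x,4r)\setminus B(x,2r)$ contains a ball of radius $r/2$. So *every* cutoff for $B(x,r)$ satisfies
$$g_{4r}(x)\ge cr^{-\gamma}.\tag{4.4}$$

**Lemma 4.2.** *We have $\mathcal C_p(L)\asymp L^{\alpha-\beta}$. Hence $d_p=p\alpha/\beta$ and $p\le\beta\le\alpha+p-1$.*

*Proof.* We may assume $L\ge100$. If $\tau=r/L\ge1$ and $u$ is as in (4.3), then $A_\tau u$ is a cutoff, and (4.2) gives the upper bound. The lower bound follows from (4.4) and Lemma 4.1(a) with $s=1$. Finally, $1-p\le\kappa(p)\le\alpha-p$ by Lemma 2.3(b) and (2.4). ∎

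**Lemma 4.3.** *Suppose $\gamma>1$. For every $\varepsilon\in(0,1)$ there is $\Lambda\ge2$ with the following property. If $s\ge1$, $r\ge\Lambda s$ and $\operatorname{avg}_{B(x,2r)}g_s^p\le1$, then for some $t\in[s,\Lambda s]$,*
$$|\{y\in B(x,r):g_t(y)>\varepsilon\}|\le\varepsilon|B(x,r)|.$$

*Proof.* Let $\mathcal M$ be the uncentred maximal operator, which is of weak type $(1,1)$ by (V). Put
$$h=g_s^p1_{B(x,2r)},\qquad F=\{y\in B(x,r):\mathcal Mh(y)\le\lambda\}.$$
Choose $\lambda=C/\varepsilon$ so that $|B(x,r)\setminus F|\le\frac\varepsilon2|B(x,r)|$.

Let $L\ge2$ and $n$ be chosen below, depending only on $\varepsilon$. Set $t_j=L^js$ and $\Lambda=(K+1)L^n$. For $1\le j\le n$ put
$$F_j=\{y\in F:g_{t_j}(y)>\varepsilon\},\qquad S_j=\{w:2t_{j-1}<d(w,F)\le2t_j\}.$$
The sets $S_j$ are disjoint subsets of $B(x,2r)$.

Let $y\in F_j$. By Lemma 4.1(b), some $z\in B(y,t_j)$ has $g_{t_{j-1}}(z)\ge c\varepsilon L^{\gamma-1}$. By Lemma 4.1(a),
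$$\operatorname{avg}_{B(z,Kt_{j-1})}h\ge c\varepsilon^pL^{p(\gamma-1)}.$$
Fix $L$ so large that the right side exceeds $\lambda$. Then $B(z,Kt_{j-1})$ misses $F$, and therefore $B(z,t_{j-1})\subset S_j\cap B(y,2t_j)$.

Thus $\mathcal M1_{S_j}\ge cL^{-\alpha}$ on $F_j$, which gives $|F_j|\le CL^\alpha|S_j|$. It follows that $\sum_j|F_j|\le CL^\alpha|B(x,r)|$. For large $n$, some $j$ has $|F_j|\le\frac\varepsilon2|B(x,r)|$. Take $t=t_j$. ∎

**Proposition 4.4.** *If $\beta>p$, then $d_q<d_p$ for $1\le q<p$, and $d_q>d_p$ for $q>p$.*

*Proof.* Let $\varepsilon$ and $\Lambda$ be as in Lemma 4.3. The constants below do not depend on them.

*The case $q<p$.* Put $L=100\Lambda$ and consider $B(x,r)$ with $\sigma=r/L\ge1$. Let $u$ be as in (4.3), and let $s=20\sigma$. For $t\le\Lambda s=r/5$, the function $g_t$ vanishes outside $B(x,2r)$.

Apply Lemma 4.3 to $cr^\gamma u$ on $B(x,2r)$. It gives $t\in[s,\Lambda s]$ such that $g_t\le C\varepsilon r^{-\gamma}$ outside a set of at most $C\varepsilon r^\alpha$ points. By (4.3) and Hölder's inequality,
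$$\sum_Vg_t\le C\varepsilon^{1-1/p}r^{\alpha-\gamma}.$$

Let $\tau=t/20\ge\sigma$. By Lemma 4.2 and (2.4), there is a family $\Phi$ at scale $\tau$ with $\mathcal E_{1,\sigma}(\Phi)\le C(\tau/\sigma)^{\alpha-\gamma}$. The function $T_\Phi A_\tau u$ is a cutoff for $B(x,r)$. Lemma 2.1 and (4.2) give
$$\mathcal E_{1,\sigma}(T_\Phi A_\tau u)\le C(\tau/\sigma)^{\alpha-\gamma}t^{\gamma-\alpha}\sum_Vg_t\le C\varepsilon^{1-1/p}L^{\alpha-\gamma}.$$
By (2.5), $d_1<\alpha/\gamma=d_p$. Now apply Proposition 3.1.

*The case $q>p$.* Let $u$ be arbitrary, $s\ge1$ and $r=\Lambda s$. Suppose that $\operatorname{avg}_{B(x,2Kr)}g_s^q\le1$. Lemma 4.3 gives $t\in[s,r]$ such that $g_t\le\varepsilon$ outside a fraction $\varepsilon$ of $B(x,Kr)$. Lemma 4.1(a) gives $\operatorname{avg}_{B(x,Kr)}g_t^q\le C$. Using it again with exponent $p$, and then Hölder's inequality, we get
$$g_r(x)^p\le C\operatorname{avg}_{B(x,Kr)}g_t^p\le C\varepsilon^{1-p/q}.$$
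By scaling, every $u$ therefore satisfies
$$g_{\Lambda s}(x)^q\le C\varepsilon^{q/p-1}\operatorname{avg}_{B(x,2K\Lambda s)}g_s^q.$$
Sum over $x$ and fix $\varepsilon$ small. Then $\sum_Vg_{\Lambda s}^q\le\frac12\sum_Vg_s^q$ for all $s\ge1$.

Now let $u$ be any cutoff for $B(x,r)$, where $4r=\Lambda^n$ and $n$ is large. By (4.4) and Lemma 4.1(a),
$$cr^{\alpha-q\gamma}\le\sum_Vg_{4r}^q\le2^{-n}\sum_Vg_1^q\le C2^{-n}\mathcal E_{q,1}(u).$$
Hence $\kappa(q)\ge\alpha-q\gamma+\log2/\log\Lambda$, so $d_q>\alpha/\gamma=d_p$. ∎

**Proof that $Q$ lies in the set given in Theorem 1.** We have $d_Q=Q$ and $d_p=p\alpha/\beta$. So (3.2) gives $Q=\alpha$ if $\beta=p$, and $Q<\alpha$ otherwise. Suppose $\beta>p$.

* If $\beta>\alpha$, then $1\le Q<p$ by (2.3). Proposition 4.4 gives $Q=d_Q<d_p$.
* If $\beta<\alpha$, then $Q\ge d_p>p$ by (2.3). Proposition 4.4 gives $Q=d_Q>d_p$.
* If $\beta=\alpha$, then $Q=p$ by Lemmas 4.2 and 2.4. ∎

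## 5. Realizing the values by edge replacement

We use Laakso-type edge replacement [La, AE, AES]. The rule is allowed to vary with the scale, in the spirit of [Ba, Mu].

### The construction

A *generator* $H$ is built from a finite connected graph, its *core*, with two marked vertices $o_-,o_+$ that may coincide. At each of $o_\pm$ attach $k\ge1$ paths of length $h\ge2$, called *legs*, with free ends $1_\pm,\dots,k_\pm$. Define:

* $\ell(H)\ge4$, the distance between opposite free ends;
* $N(H)$, the number of edges;
* $M_q(H)$, for $q>1$, the minimum of $\sum_{\text{edges }yz}|U(y)-U(z)|^q$ over functions with $U(i_-)=0$ and $U(i_+)=1$ for all $i$.

Testing with a distance function gives $N(H)/M_q(H)\ge\ell(H)^q\ge4$.

For a graph $\Gamma$ with oriented edges, form $\Gamma[H]$ as follows. Replace each vertex $v$ by $(v,1),\dots,(v,k)$. Replace each edge $vw$ by a copy of $H$, identifying $i_-$ with $(v,i)$ and $i_+$ with $(w,i)$. The edges of each generator carry a fixed arbitrary orientation.

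Fix finitely many generators $H^i$ and weights $w_i>0$ with sum 1. Put
$$\alpha=\sum_iw_i\frac{\log N(H^i)}{\log\ell(H^i)},\qquad\mu(q)=\sum_iw_i\frac{\log M_q(H^i)}{\log\ell(H^i)}.\tag{5.1}$$

**Proposition 5.1.** *There is a graph $G$ that belongs to $\mathcal G_q(\alpha,\alpha-\mu(q))$ for every $q>1$. In particular, $\mathcal C_q(L)\asymp L^{\mu(q)}$ by Lemma 4.2.*

*Proof.* Let $(\theta_i)$ be the probability vector proportional to $(w_i/\log\ell(H^i))$. Choose $H_1,H_2,\dots$ so that $H^i$ occurs $\theta_in+O(1)$ times among the first $n$ terms. For example, list the progressions $\theta_i^{-1}\mathbb N$ in increasing order. Let $\ell_n,N_n,M_{q,n}$ be the products of $\ell(H_j),N(H_j),M_q(H_j)$ over $j\le n$. Then
$$N_n\asymp\ell_n^\alpha,\qquad M_{q,n}\asymp\ell_n^{\mu(q)}.$$

Let $G_0$ be an edge and $G_n=G_0[H_n]\cdots[H_1]$. Embed $G_{n-1}$ in $G_n$ as the copy over an edge of $H_n$ that contains no free end. Let $G$ be the union. For every $n$ we have $G=\Gamma_n[H_n]\cdots[H_1]$ for an infinite graph $\Gamma_n$. Free ends have degree one, so all these graphs have uniformly bounded degrees.

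Each edge of $\Gamma_n$ gives a copy of $G_n$ in $G$, called an *$n$-cell*. Each vertex gives a set of vertices, called an *$n$-fibre*. Distinct $n$-cells meet only in a common fibre.

*Volume.* By induction, distinct $n$-fibres are at distance at least $\ell_n$. Also by induction, corresponding vertices of the two fibres of a cell are joined inside it by a path of length $\ell_n$. Hence
$$\operatorname{diam}G_n\le2\operatorname{diam}G_{n-1}+C\ell_{n-1},$$
and so $\operatorname{diam}G_n\le C\ell_n$. A ball of radius $C\ell_n$ therefore contains an $n$-cell. A ball of radius less than $\ell_n/2$ lies in the union of the $n$-cells sharing one fibre. This proves (V).

*Capacity.* Let $U_H$ be the minimizer for $M_q(H)$. It takes values in $[0,1]$. Extend a function $f$ from $\Gamma$ to $\Gamma[H]$ by using $f(v)+(f(w)-f(v))U_H$ over the edge $vw$. This multiplies the energy of each edge by $M_q(H)$.

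Given $B(x,r)$ with $r$ large, choose $\ell_n\asymp r$ with $\operatorname{diam}G_n\le r/4$. Start from the indicator on $\Gamma_n$ of the fibres that meet $B(x,3r/2)$, and extend it $n$ times. The result is a cutoff $\varphi$ of energy at most $CM_{q,n}$. For bounded $r$, use the indicator of the ball. This proves (Cap).

*Poincaré inequality.* For a cell $W$, let $D(W)=\sum_{\text{edges }yz\subset W}|u(y)-u(z)|^q$. Let $a_W$ and $a_W'$ be the averages of $u$ on its two fibres.

Averaging a function on $H$ over permutations of the legs on each side does not increase its energy. So its energy is at least $M_q(H)$ times the $q$-th power of the difference of its averages over the two sets of free ends. By induction, for each $n$-cell,
$$M_{q,n}|a_W-a_W'|^q\le D(W).\tag{5.2}$$
A fibre of $W$ is a union of $(n-1)$-fibres. Any two $(n-1)$-fibres in $W$ are linked by boundedly many subcells. Thus every $(n-1)$-cell $W'\subset W$ satisfies
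$$|a_{W'}-a_W|^q\le CD(W)/M_{q,n}.$$

Let $\nu$ be a measure on edges that gives mass at most $\nu_j$ to each $j$-cell. Telescoping over the cells containing an edge and using Minkowski's inequality gives
$$\Big(\sum_{e\subset W}\nu(e)\max_{y\in e}|u(y)-a_W|^q\Big)^{1/q}\le CD(W)^{1/q}\sum_{j=0}^n\Big(\frac{\nu_j}{M_{q,j}}\Big)^{1/q}.\tag{5.3}$$
For counting measure, $\nu_j=N_j$ and the terms grow geometrically. So
$$\sum_W|u-a_W|^q\le C\ell_n^{\alpha-\mu(q)}D(W).$$
By (5.2), the same holds with $a_W'$. Summing over the cells that share one fibre proves (PI). ∎

### Choosing the generators

Let $q_0$ be a value allowed by Theorem 1. We seek $G\in\mathcal G_p(\alpha,\beta)$ with $Q=q_0$.

**Case 1: $\beta=p$.** Take a one-vertex core and $h=2$. Then $\ell=4$, $N=4k$ and $M_q=4^{1-q}k$. Mixing two values of $k$ gives any $\alpha\ge1$, with $\mu(q)=\alpha-q$. Here $Q=\alpha$.

**Case 2: $\beta=\alpha+p-1$ and $q_0=1$.** Take $k=1$ and $h=2$. Let the core be a star with $m\ge0$ edges, centred at $o_-=o_+$. Then $\ell=4$, $N=4+m$ and $M_q=4^{1-q}$. Mixing two values of $m$ gives a tree with any $\alpha\ge1$ and with $\mu(q)=1-q$. By (2.3), $Q=1$.

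**Case 3: $p<\beta<\alpha+p-1$ and $q_0>1$.** Consider parameters $(A,a,b)$ in the open set
$$a,b>0,\qquad a+b<A,\qquad1-q<a-b(q-1)<A-q\quad\text{for }q\in\{p,q_0\}.\tag{5.4}$$
Take $k=\lceil h^{A-1}\rceil$. Let the core consist of internally disjoint paths from $o_-$ to $o_+$: one of length $h$, and $\lceil h^a\rceil$ of length $\lceil h^b\rceil$.

As $h\to\infty$, we have $\ell\asymp h$ and $N\asymp h^A$. For $q\in\{p,q_0\}$, the series and parallel laws give
$$M_q\asymp\min\big(h^{A-q},\ h^{a-b(q-1)}+h^{1-q}\big)\asymp h^{a-b(q-1)}.$$
Therefore
$$\frac{(\log N,\ \log M_p,\ \log M_{q_0})}{\log\ell}\longrightarrow\big(A,\ a-b(p-1),\ a-b(q_0-1)\big).\tag{5.5}$$

Suppose $q_0\ne p$. The right side of (5.5) is an invertible linear function of $(A,a,b)$. It equals $(\alpha,\alpha-\beta,0)$ at
$$A=\alpha,\qquad b=\frac{\alpha-\beta}{q_0-p},\qquad a=b(q_0-1).$$
We check that this point satisfies (5.4). For the allowed values of $q_0$, the numbers $\alpha-\beta$, $q_0-p$ and $\beta q_0-p\alpha$ are nonzero and have the same sign. So $a,b>0$ and
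$$A-a-b=\frac{\beta q_0-p\alpha}{q_0-p}>0.$$
The remaining inequalities in (5.4) say that $p<\beta<\alpha+p-1$ and $1<q_0<\alpha$.

Thus $(\alpha,\alpha-\beta,0)$ is interior to the closure of the convex hull of the vectors on the left of (5.5). A convex subset of Euclidean space contains the interior of its closure. So this point is a finite convex combination of such vectors. Proposition 5.1 gives $G\in\mathcal G_p(\alpha,\beta)$ with $\mathcal C_{q_0}\asymp1$. By Lemma 2.4, $Q=q_0$.

If $q_0=p$, then $\alpha=\beta>p$. Omit the third coordinate in (5.5), so that the linear map is surjective and hence open. The same argument then applies at $(A,a,b)=(\alpha,p-1,1)$.

**Case 4: $\max(p,\alpha)<\beta<\alpha+p-1$ and $q_0=1$.** Use the same legs, and let the core be a single path of length $\lceil h^b\rceil$. For $0<b<1$ and $b(1-p)<A-p$,
$$\frac{(\log N,\ \log M_p)}{\log\ell}\longrightarrow(A,\ b(1-p)).$$
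The point $A=\alpha$, $b=(\beta-\alpha)/(p-1)$ satisfies these inequalities. The convexity argument again gives $G\in\mathcal G_p(\alpha,\beta)$. Each generator used has $M_q\le\lceil h^b\rceil^{1-q}<1$ for all $q>1$. Hence $\mu(q)<0$ for all $q>1$, and $Q=1$.

## 6. The remaining case: $\beta=\alpha+p-1$ and $q_0>1$

The assumption $1<q_0<p\alpha/(\alpha+p-1)$ allows us to choose $b$ with
$$1<\frac{p-1}{p-q_0}<b<\frac\alpha{q_0}.\tag{6.1}$$
Let $F$ be the graph of Case 1 with volume exponent $q_0$. Give it the metric $\delta=d_F^{1/b}$, in which it is $bq_0$-homogeneous.

Let $T_j$ be the $j$-cell of the tree of Case 2 with volume exponent $\alpha$. Its two ends are joined by a path of length $4^j$, its *spine*. Its diameter is at most $C4^j$, and its balls of radius $r\in[1,4^j]$ have size $\asymp r^\alpha$. We attach copies of these trees to $F$ as shortcuts.

**Construction.** Let $Y_0=F$, and let $Y_{j+1}$ be a $4^{j+1}$-net of $(Y_j,\delta)$. Every point is at $\delta$-distance less than $\frac43 4^j$ from $Y_j$. Put $Z_j=Y_j\setminus Y_{j+1}$.

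Every point is within $6\cdot4^j$ of $Z_j$. Indeed, given $x\in Y_{j+1}$, choose $y$ with $\frac434^j\le\delta(x,y)\le\frac834^j$. A nearest point $z\in Y_j$ to $y$ has $0<\delta(x,z)<4^{j+1}$, so $z\in Z_j$.

For each $j\ge1$, consider the pairs of distinct points $z\in Z_j$, $z'\in Z_j\cup Z_{j+1}$ with $\delta(z,z')\le30\cdot4^j$. For each such pair attach a copy of $T_j$ with ends $z,z'$, and say that it has *level* $j$. Call the resulting graph $G$. The $Z_j$ are disjoint, so $G$ has bounded degree.

**Distances.** We claim that $d_G\asymp\delta$ on $F$. The lengths of the spines give $d_G\ge\delta/30$. Conversely, each $x\in F$ reaches a nearest point of $Z_n$ by a path of length at most $C4^n$, passing through nearest points of $Z_1,\dots,Z_{n-1}$. If $\delta(x,y)\le4^n$, the points reached from $x$ and $y$ coincide or are joined by a tree of level $n$.

**Volume.** Consider a ball of radius $O(4^n)$ centred in $F$. For $j\le n$, it meets at most $C4^{(n-j)bq_0}$ trees of level $j$. It meets boundedly many trees of higher level, because their ends lie in $Y_n$. Its size is therefore at most
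$$C\sum_{j=0}^n4^{(n-j)bq_0}4^{j\alpha}\le C4^{n\alpha},$$
by (6.1). A ball missing $F$ lies in one tree. This proves the upper bound in (V). The lower bound holds because every vertex is within $C4^n$ of a tree of level at least $n$.

**Poincaré inequality.** For $\beta=\alpha+p-1$, (PI) follows from (V) and Hölder's inequality along geodesics.

**Cutoffs.** Let $x\in F$ and $R=4^n$. For a large constant $A$, define on $F$
$$u(y)=\min\Big(1,\big(2-d_F(x,y)/(AR)^b\big)_+\Big).$$
Then $|u(y)-u(z)|\le(\delta(y,z)/R)^b$. Extend $u$ to $G$ as follows.

* On spines of level at most $n$, interpolate linearly.
* On a spine of higher level, keep the value at each end for distance $R$, decrease it linearly to 0 over the next distance $R$, and put 0 in between.
* On a branch hanging from a spine, use the value at its root.

On a tree of level greater than $n$, the support lies in the first two $n$-cells at each end. So for large $A$, we have $u=1$ on $B(x,R)$ and $u=0$ outside $B(x,CR)$.

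Count the boundedly many sloping segments of higher level as spines of level $n$. Then, for $j\le n$, the function $u$ varies on at most $C4^{(n-j)bq_0}$ spines of level $j$, with slope at most $C4^{(j-n)b-j}$. This slope bound increases with $j$, since $b>1$.

Fix $0\le i\le n$, and consider balls of radius $4^i$ with $4^i$-separated centres.

* Suppose a ball meets no sloping spine of level above $i$. Its oscillation is at most $C4^{(i-n)b}$. It vanishes unless the ball is within $C4^i$ of $F\cap B(x,CR)$, which holds for at most $C4^{(n-i)bq_0}$ balls.
* Otherwise, let $j>i$ be the highest level of a sloping spine that it meets. Its oscillation is at most $C4^{i-j}4^{(j-n)b}$. There are at most $C4^{(n-j)bq_0}4^{j-i}$ such balls.

Consequently
$$\mathcal E_{q,4^i}(u)\le C\sum_{j=i}^n4^{-(n-j)b(q-q_0)}\,4^{-(j-i)(q-1)}.\tag{6.2}$$
For $q=p$ and $i=0$, this is at most $CR^{1-p}$ by (6.1). For every $q>q_0$, it tends to 0 as $n-i\to\infty$.

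Now take any ball $B(y,r)$. If $B(y,10r)$ meets $F$, the construction above gives a function equal to 1 on $B(y,r)$ and to 0 outside $B(y,Cr)$. Otherwise $B(y,10r)$ is a ball of the tree of Case 2, where $\mathcal C_q(L)\le CL^{1-q}$. Taking maxima of boundedly many such functions for smaller balls gives cutoffs.

Hence (Cap) holds, so $G\in\mathcal G_p(\alpha,\alpha+p-1)$. Also $\mathcal C_q(L)\to0$ for every $q>q_0$. Lemma 2.2 and (2.3) give $Q\le q_0$.

**Lower bound for $Q$.** For $x\in F$, a cutoff for $B_G(x,r)$ equals 1 on the $d_F$-ball of radius $cr^b$. On $F$, it vanishes outside the $d_F$-ball of radius $Cr^b$. Since $F\in\mathcal G_{q_0}(q_0,q_0)$, the Poincaré inequality on $F$ bounds its $q_0$-energy below by a positive constant. Thus $\kappa(q_0)\ge0$, and $Q\ge q_0$ by (2.3).

This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

We use the characterization of Barlow and Bass [BB], together with [GT]. Under (V), $\mathrm{HK}(\alpha,\beta)$ is equivalent to (PI) with $p=2$ and the following cutoff Sobolev condition. For some $\theta\in(0,1]$, each $B(x,r)$ has a cutoff $\varphi$ with $|\varphi(y)-\varphi(z)|\le C(d(y,z)/r)^\theta$ and
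$$\sum_{B(y,s)}u^2|\nabla\varphi|^2\le C\Big(\frac sr\Big)^{2\theta}\sum_{B(y,2s)}\big(|\nabla u|^2+s^{-\beta}u^2\big)\tag{7.1}$$
for all $u$, all $y$ and $1\le s\le2r$.

Taking $u=1$ gives (Cap). So graphs satisfying $\mathrm{HK}(\alpha,\beta)$ lie in $\mathcal G_2(\alpha,\beta)$. It remains to verify HK for our examples.

For the graphs of Section 5, use the cutoff $\varphi$ from Proposition 5.1, built at level $n$ with $q=2$. Each of the finitely many potentials $U_H$ changes by at most some $\vartheta<1$ along an edge. So on a $j$-cell with $j\le n$, the function $\varphi$ has oscillation at most $\vartheta^{n-j}$ and energy at most $\vartheta^{2(n-j)}M_{2,j}$. The oscillation bound gives the Hölder condition.

Apply (5.3) on an $m$-cell $W$, $m\le n$, with $\nu(yz)=|\varphi(y)-\varphi(z)|^2$. Then use the Poincaré inequality on $W$ to estimate $a_W$. This gives
$$\sum_{e\subset W}\nu(e)\max_eu^2\le C\vartheta^{2(n-m)}\big(D(W)+M_{2,m}a_W^2\big)\le C\vartheta^{2(n-m)}\Big(D(W)+\ell_m^{-\beta}\sum_Wu^2\Big).$$
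Choose $m\le n$ with $\ell_m\asymp s$ and $\operatorname{diam}G_m\le s$. Summing over the $m$-cells that meet $B(y,s)$ proves (7.1).

For the graphs of Section 6, (Cap) and the bound along a geodesic show that effective resistance is comparable to graph distance. By [BCK, Theorem 1.3], (V) and the resistance estimate $R_{\rm eff}(x,y)\asymp d(x,y)^{\beta-\alpha}$ with $\beta>\alpha$ imply $\mathrm{HK}(\alpha,\beta)$. This applies with $\beta=\alpha+1$. ∎
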